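# Activated Random Walks in Random Environment on $\mathbb Z$: Saturation of the Critical Density at a Finite Sleep Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study activated random walks on $\mathbb Z$ with frozen i.i.d. jump probabilities. For Sinai walks, however weak the disorder, we prove that the critical density equals one as soon as the sleep rate exceeds a finite threshold. This happens in no other uniformly elliptic i.i.d. environment. We also find the first-order asymptotics of the threshold for weak disorder, and of the critical density for small sleep rate.

## 1 Introduction

Many non-equilibrium systems pass from a regime where all motion ceases to a regime of sustained activity when a parameter is raised. Frozen disorder can reshape such absorbing-state transitions, and for the contact process this has been studied at length [12]. Much less is known when the number of particles is conserved.

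The best understood conservative example is the Activated Random Walk model (ARW), surveyed in [18]. Active particles perform random walks and fall asleep at rate $\lambda$. A sleeping particle stays put until another particle visits its site. The system fixates below a critical density $\zeta_c(\lambda)$ and stays active above it.

For translation-invariant walks, $\zeta_c>0$ was proved on $\mathbb Z$ in [19] and in higher dimensions in [21, 24]. Since a site holds at most one sleeping particle, $\zeta_c\le1$ [1, 20]. The strict inequality $\zeta_c<1$ says that the dynamics sustains activity while there is still room for every particle, and it took a decade to establish. It was obtained for small $\lambda$ in [4, 8, 13, 24], for transient walks in [25], on $\mathbb Z$ for all $\lambda$ in [11], and for simple random walk in every dimension and for all $\lambda$ in [2]. As $\lambda\to0$, the critical density on $\mathbb Z$ has order $\sqrt\lambda$ [3], and its first-order asymptotics is known for transient walks [14].

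These results leave open whether the strict inequality survives disorder. Random site capacities were considered in [5], but we know of no earlier work on random jump probabilities.

In this paper we settle the question for i.i.d. environments in one dimension. The answer is negative precisely for Sinai walks [22]. For them the critical curve reaches $1$ at a finite sleep rate, beyond which the system fixates at every density below one. We also describe the other end of the curve, where an explicit constant arises from a parking problem on the tree of valleys of the potential.

**About the proofs.** We compute exactly the probability that particles placed on a set $A$ all fall asleep on $A$. Its inverse is the partition function of a pinning model. When this partition function is large, a union bound over $A$, as in [8, 2], gives activity. When it is close to one, we use $A$ as a trap for many particles at once and suppress all other sleep instructions. Both phases are thereby reduced to estimates on the environment alone.

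Section 2 states the results. Section 3 introduces the site-wise representation and proves the exact formula. Section 4 turns it into criteria for the two phases. Section 5 treats large sleep rates, and Sections 6 and 7 treat small ones. Section 8 discusses extensions and open problems.

## 2 The model and results

**Environment.** Let $(\omega_x)_{x\in\mathbb Z}$ be i.i.d., with $e^{-K}\le\omega_0\le1-e^{-K}$ for some constant $K$. A walker at $x$ jumps to the right with probability $\omega_x$ and to the left otherwise. Put $\rho_x=(1-\omega_x)/\omega_x$, and define the potential by
$$V(0)=0,\qquad V(x)-V(x-1)=\log\rho_x .$$
The walk is recurrent if $\mathbb E\log\rho_0=0$ and transient otherwise [23]. Let $\sigma^2=\operatorname{Var}(\log\rho_0)$. The *Sinai case* is $\mathbb E\log\rho_0=0$ with $\sigma>0$.

**Dynamics.** The initial numbers of particles $\eta(x)$ are i.i.d. Poisson with mean $\zeta$, independent of $\omega$, and all particles start active. Each active particle jumps at rate $1$. If alone at its site, it falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle wakes up when another one arrives.

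Run the dynamics in a finite interval $I$, deleting the particles that leave it. We say that the system *fixates* if the number of jumps out of each site stays bounded as $I\uparrow\mathbb Z$, under the coupling of Section 3. This event has probability $0$ or $1$, and we let $\zeta_c(\lambda)$ be the supremum of the densities at which it has probability $1$. The function $\zeta_c$ is non-decreasing.

**Theorem 1.** *We have $0<\zeta_c(\lambda)\le1$ for all $\lambda$. In the Sinai case there is $\lambda_*\in(0,\infty)$ such that*
$$\zeta_c(\lambda)<1\ \text{ for }\lambda<\lambda_*,\qquad \zeta_c(\lambda)=1\ \text{ for }\lambda>\lambda_* .$$
*In every other case, $\zeta_c(\lambda)<1$ for all $\lambda$.*

The case $\omega\equiv\frac12$ is the theorem of Hoffman, Richey and Rolla [11]. The next result shows how it is recovered as the disorder vanishes.

**Theorem 2.** *Let $\xi$ be bounded, with mean $0$ and variance $1$, and let $\log\rho_0$ be distributed as $\sigma\xi$. Then $\lambda_*\sim\log(1/\sigma)$ as $\sigma\to0$.*

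For the last result, define
$$\Psi(\mu)=\sup_{z>0}\frac{\mu z-z^2/4}{1-e^{-z}},\qquad \kappa=\int_{1/2}^\infty\frac{d\mu}{\mu+\Psi(\mu)} .$$
The function $\Psi$ is finite and convex, hence continuous. Taking $z\to0$ and $z=2\mu$ gives $\Psi(\mu)\ge\max(\mu,\mu^2)$, so $\kappa<\infty$. Since $z-1+e^{-z}\le z^2/2$, we have $\Psi(\mu)=\mu$ for $\mu\le\frac12$.

**Theorem 3.** *In the Sinai case,*
$$\zeta_c(\lambda)\sim\frac{e^{2\kappa}}4\cdot\frac{\sigma^2}{\log^2(1/\lambda)}\qquad\text{as }\lambda\to0 .$$

Numerically, $e^{2\kappa}/4\approx1.90$. For comparison, one particle in each valley of depth at least $\log(1/\lambda)$ would give the constant $\frac12$.

## 3 The site-wise representation

Throughout, $(a,b)$ denotes the set of integers strictly between $a$ and $b$.

**Representation.** Given $\omega$, attach to each site $x$ an independent stack of i.i.d. instructions. These are *right*, *left* and *sleep*, with probabilities $\frac{\omega_x}{1+\lambda}$, $\frac{1-\omega_x}{1+\lambda}$ and $\frac\lambda{1+\lambda}$. A site is *unstable* if it holds an active particle. To *topple* it is to execute its first unread instruction. A sleep instruction has no effect at a site with several particles.

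To stabilize $\eta$ in a finite interval $I$, we topple unstable sites of $I$ until none is left, deleting the particles that exit. This ends almost surely. Let $m_I(x)$ be the number of instructions used at $x$, and let $S_I$ be the final set of occupied sites.

As in [19], we may replace sleep instructions by neutral ones, which do nothing. When this is done at all sites outside $A$, we say that *sleep is restricted to $A$*.

Let $r_x(k)$ and $l_x(k)$ count the right and left jumps among the first $k$ instructions at $x$. For $u:I\to\mathbb N_0$, extended by zero, put
$$\eta_u(x)=\eta(x)+r_{x-1}(u(x-1))+l_{x+1}(u(x+1))-r_x(u(x))-l_x(u(x)).$$
Call $u$ a *supersolution* on $I$ if every $x\in I$ satisfies one of two conditions: either $\eta_u(x)\le0$, or $\eta_u(x)=1$ and instruction number $u(x)$ at $x$ is a sleep instruction.

The following form of the least action principle of [19] is essentially that of [10].

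**Lemma 1.** *The function $m_I$ is the smallest supersolution on $I$.*

*Proof.* It is clearly a supersolution. Let $u$ be another one, and consider the first time a site $x$ is about to be toppled more than $u(x)$ times. At that time $x$ holds at most $\eta_u(x)$ particles. As $x$ is unstable, it holds exactly one, and its last executed instruction was a sleep instruction. No particle has left $x$ since then, so the particle was alone then and none has arrived since. It is therefore asleep, a contradiction. ∎

**Consequences.** Neither $m_I$ nor $S_I$ depends on the order of topplings. Moreover, $m_I$ can only increase when we enlarge $I$, add particles, or neutralize sleep instructions. Neutralizing them independently amounts to lowering $\lambda$, so $\zeta_c$ is non-decreasing.

Let $m=\sup_Im_I$. If $m(x)=\infty$, then almost surely $x$ sends infinitely many particles to each neighbor, and so $m(x\pm1)=\infty$. Thus fixation coincides almost surely with the event $\{m(0)<\infty\}$. It is shift-invariant, so it has probability $0$ or $1$.

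**The filling probability.** Let $G_U(x)\ge1$ be the expected number of visits to $x$ by the discrete-time walk started at $x$ and killed outside $U$. For $T=\{x_1<\dots<x_k\}\subseteq I$ and $A\subseteq I$, define
$$D_I(T)=\prod_{i=1}^kG_{I\setminus\{x_1,\dots,x_{i-1}\}}(x_i),\qquad Z_I(A)=\sum_{T\subseteq A}\frac{\lambda^{-|T|}}{D_I(T)},$$
with $D_I(\emptyset)=1$.

**Lemma 2.** *Fix $\omega$ and $A\subseteq I$.*

*(a) Start with one active particle at each site of $A$ and no others, and restrict sleep to $A$. Then $S_I=A$ with probability $1/Z_I(A)$.*

*(b) For any initial configuration of active particles, with sleep unrestricted, $S_I=A$ with probability at most $1/Z_I(A)$.*

The proof encodes configurations by monomials, in the spirit of the algebras of Diaconis and Fulton [7] and Dhar [6]. The reduction of (b) to (a) is from [8].

*Proof.* (a) Take variables $X_x$ for $x\in I$, set $X_x=0$ for $x\notin I$, and put
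$$Y_x=X_x-\omega_xX_{x+1}-(1-\omega_x)X_{x-1}.$$
A monomial of degree $|A|$ encodes a configuration of $|A|$ particles. Starting from it, make particles jump from sites outside $A$, and from sites of $A$ with at least two particles, for as long as possible. This is internal DLA on $A$, whose outcome does not depend on the order of the moves [7]. Let the bracket $\langle\cdot\rangle$ of the monomial be the probability that no particle leaves $I$, and extend it linearly.

Write $X^A=\prod_{x\in A}X_x$, and similarly $Y^T$. Then $\langle X^A\rangle=1$. Conditioning on one jump gives, for all homogeneous $Q$ of the appropriate degree,
$$\langle QX_xY_x\rangle=0\quad(x\in A),\qquad\qquad\langle QY_x\rangle=0\quad(x\in I\setminus A).\tag{1}$$

To a state of the ARW, assign the bracket of the following product: a factor $X_x$ for each active particle at $x$, and a factor $X_x+Y_x/\lambda$ for each sleeping one. The value is $0$ once a particle has been lost. By (1), waking a particle upon the arrival of another does not change the value.

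We claim that this value is a martingale. Topple $x$, and let $Q$ be the product over all particles except one at $x$. The jumps contribute $-\langle QY_x\rangle/(1+\lambda)$ to the expected change. If $x\notin A$, or if $x$ holds several particles, this vanishes by (1), and sleep has no effect. Otherwise it is cancelled by the contribution $\frac\lambda{1+\lambda}\langle QY_x/\lambda\rangle$ of sleep.

The martingale is bounded and starts at $1$. Hence
$$1=\mathbb P(S_I=A)\sum_{T\subseteq A}\lambda^{-|T|}\langle X^{A\setminus T}Y^T\rangle .$$

It remains to compute the brackets. Let $z\in T$ and $T'=T\setminus\{z\}$. Put $Q=X^{A\setminus T}Y^{T'}$ and $\psi(y)=\langle QX_y\rangle$. The function $\psi$ vanishes outside $I$. By (1), it also vanishes on $T'$ and is harmonic on $I\setminus T$. So $\psi(y)$ equals $\psi(z)$ times the probability that the walk from $y$ hits $z$ before leaving $I\setminus T'$. It follows that $\langle QY_z\rangle=\psi(z)/G_{I\setminus T'}(z)$, that is,
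$$\langle X^{A\setminus T}Y^T\rangle=\frac{\langle X^{A\setminus T'}Y^{T'}\rangle}{G_{I\setminus T'}(z)} .$$
Iterating gives $1/D_I(T)$. Since $z$ was arbitrary, the product defining $D_I(T)$ can be taken in any order.

(b) On $\{S_I=A\}$, the function $m_I$ remains a supersolution when sleep is restricted to $A$. By Lemma 1 and monotonicity, the restricted system has the same $m_I$ and also ends in $A$. In that system, first topple sites outside $A$ and sites with several particles. This leaves at most one particle at each site of $A$, all of them active, and the unread instructions are fresh. To end in $A$ we need every site of $A$ to be occupied at this stage, and then (a) applies. ∎

We record three properties. Since $D_I(T\cup\{x\})=D_I(T)\,G_{I\setminus T}(x)\ge D_I(T)$ for $x\notin T$,
$$Z_I(A\cup\{x\})\le(1+1/\lambda)\,Z_I(A).\tag{2}$$
Since $G_U$ increases with $U$, disjoint intervals $I_j\subseteq I$ that cover $A$ satisfy
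$$Z_I(A)\le\prod_jZ_{I_j}(A\cap I_j).\tag{3}$$
Finally, put $\pi(x)=e^{-V(x)}/\omega_x$ and $R(x,y)=\sum_{z=x}^{y-1}e^{V(z)}$. The gambler's ruin formula gives $G_{(a,b)}(x)=\pi(x)R(a,x)R(x,b)/R(a,b)$. With $x_0=a$, the product telescopes to
$$D_{(a,b)}(T)=\frac{R(x_k,b)}{R(a,b)}\prod_{i=1}^k\pi(x_i)R(x_{i-1},x_i).\tag{4}$$

## 4 Criteria for activity and for fixation

We begin with activity. A system that fixates must store almost all of its particles near their starting points, and Lemma 2 bounds the probability of each way of doing so.

**Proposition 3.** *Suppose that, along some deterministic sequence $t\to\infty$,*
$$\sum_{A\subseteq(0,t),\ |A|\ge\zeta t}\frac1{Z_{(0,t)}(A)}\longrightarrow0\quad\text{in probability}.$$
*Then $\zeta_c\le\zeta$. In particular, $\zeta_c\le1$. Moreover, $\zeta_c<1$ if there is $f>0$ such that $Z_{(0,t)}((0,t))\ge e^{ft}$ with probability tending to one along such a sequence.*

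*Proof.* Suppose that the system fixates at a density larger than $\zeta$. At most $m(1)+m(t-1)$ particles leave $(0,t)$, and this quantity is tight by stationarity. By the law of large numbers, $\mathbb P(|S_{(0,t)}|\ge\zeta t)\to1$. This contradicts Lemma 2(b).

For $\zeta=1$ the sum is empty. For $\zeta=1-\delta$ it has at most $(e/\delta)^{\delta t}$ terms. If $Z_{(0,t)}((0,t))\ge e^{ft}$, each term is at most $(1+1/\lambda)^{\delta t}e^{-ft}$ by (2). So the sum tends to zero when $\delta$ is small. ∎

For fixation we follow the plan of [19]: place a barrier at the origin, set traps moving outwards, and show that with positive probability the origin is never toppled. Here a trap is a whole set $A$ inside a block.

The difficulty is that later blocks must not disturb earlier ones. We therefore fix in advance all the traffic through a block, using the left-to-right recursion of [10]. Only then do we look further up the stacks to see whether the trap closes. If it does not, we fall back on a choice that leaves the block empty.

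**Proposition 4.** *For every $n\ge2$,*
$$\zeta_c\ge\frac1n\,\mathbb E\Big[\max_{A\subseteq(0,n)}\frac{|A|}{Z_{(0,n)}(A)}\Big].$$

*Proof.* Let $\zeta$ be smaller than the right-hand side. For $j\in\mathbb Z$ let $I_j=(jn,(j+1)n)$. Let $A_j\subseteq I_j$ be a maximizer for this interval, with ties broken by a fixed rule.

We construct $u$ on the positive half-line, starting from $u(0)=0$. We also construct integers $f_x$, starting from $f_1=0$, which will satisfy
$$f_x=l_x(u(x))-r_{x-1}(u(x-1)).$$
Thus $f_x$ is the net flow from $x$ to $x-1$, and $\eta_u(x)=\eta(x)+f_{x+1}-f_x$.

*Fixing the traffic.* Let $a=jn$ and $B_j=I_j\cup\{a+n\}$. Suppose that $u(a)$ and $f_{a+1}$ have been determined without reading any stack to the right of $a$. If $f_{a+1}<\eta(B_j):=\sum_{x\in B_j}\eta(x)$, we abort.

Otherwise, for each $C\in\{\emptyset,A_j\}$, start from $u^C(a)=u(a)$ and $f^C_{a+1}=f_{a+1}$, and go through $x\in B_j$ from left to right. Set
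$$f^C_{x+1}=f^C_x+\mathbf 1_C(x)-\eta(x),$$
and let $u^C(x)$ be the smallest $k\geq 0$ with
$$l_x(k)=r_{x-1}(u^C(x-1))+f^C_x .$$
This is possible because $f^C_x\ge0$. The function $u^C$ leaves exactly $\mathbf 1_C(x)$ particles at each $x\in B_j$, provided that the next block respects the flow $f^C_{a+n+1}$.

*Testing the trap.* Each $u^{A_j}(x)$ is a stopping index for the stack at $x$, given the instructions already read to its left. So the instructions beyond $u^{A_j}$ are fresh. Use them to stabilize in $I_j$ one active particle per site of $A_j$, with sleep restricted to $A_j$. Let $v$ count the instructions used, and let $\chi_j$ be the indicator that the final set is $A_j$.

If $\chi_j=1$, take $u=u^{A_j}+v$ on $B_j$ and $f_{a+n+1}=f^{A_j}_{a+n+1}$. The instructions counted by $v$ send no particle out of $I_j$ and change no particle count. They end with a sleep instruction at each site of $A_j$. If $\chi_j=0$, take $u=u^\emptyset$ and $f_{a+n+1}=f^\emptyset_{a+n+1}$. In both cases the supersolution condition holds on $B_j$.

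We perform the mirror construction on the negative half-line, with the intervals $I_j$, $j<0$. If neither side aborts and $\eta(0)=0$, then $u$ restricts to a supersolution on every finite interval. Lemma 1 then gives $m(0)=0$.

*Positive probability of success.* After an abort, define the remaining $\chi_j$ by independent coins with success probabilities $1/Z_{I_j}(A_j)$. By Lemma 2(a), given $(\omega,\eta)$, all the $\chi_j$ are independent and have these success probabilities. Hence the variables $|A_j|\chi_j$ are i.i.d. and independent of $\eta$, with mean larger than $\zeta n$.

The positive side does not abort if
$$\sum_{0\le i<j}|A_i|\chi_i\ \ge\sum_{0\le i\le j}\eta(B_i)\qquad\text{for all }j\ge0 .$$
Omit the terms $i<J$ from the right-hand side. By the strong law, the resulting event has probability tending to one as $J\to\infty$, and the same holds on the negative side. These events are independent of $\{\eta(x)=0\text{ for all }|x|\le Jn\}$, which has positive probability. So $\mathbb P(m(0)=0)>0$, and the system fixates almost surely. ∎

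## 5 Saturation at large sleep rate

For $x<y$ define
$$w(x,y)=\frac{\omega_y\,e^{(V(x)+V(y))/2}}{R(x,y)},\qquad\Lambda=\sum_{g\ge1}\mathbb E\,w(0,g).$$
The weight $w(x,y)$ depends only on $\omega_{x+1},\dots,\omega_y$. For $T\neq\emptyset$, formula (4) becomes
$$\frac1{D_{(a,b)}(T)}=\left[\frac{R(a,b)\,\omega_{x_1}\,e^{(V(x_1)+V(x_k))/2}}{R(a,x_1)\,R(x_k,b)}\right]\prod_{i=2}^kw(x_{i-1},x_i).\tag{5}$$
We extend $V$ linearly between integers and write $\overline V(x,y)=\max_{[x,y]}V$.

**Lemma 5.** *In the Sinai case, $\Lambda<\infty$.*

*Proof.* Let $U_g=e^{V(g)/2}/R(0,g+1)$. Then
$$w(0,g+1)=\sqrt{\omega_{g+1}(1-\omega_{g+1})}\;U_g\le U_g/2,\qquad U_g\le e^{V(g)/2-\overline V(0,g)}.\tag{6}$$
Splitting the path at the first time it attains its maximum, we bound $\sum_{g\ge0}\mathbb EU_g$ by
$$\sum_{j\ge0}\mathbb E\big[e^{-V(j)/2};\,V(i)<V(j)\ \forall\, 0\le i<j\big]\ \cdot\ \sum_{j\ge0}\mathbb E\big[e^{V(j)/2};\,V(i)\le0\ \forall\, 0\le i\le j\big].$$
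The first factor is a sum over strict ascending ladder epochs. After reversing the increments, the second is a sum over weak descending ladder epochs. They equal $(1-\mathbb Ee^{-H/2})^{-1}$ and $(1-\mathbb Ee^{H'/2})^{-1}$, where $H>0$ and $H'\le0$ are the corresponding first ladder heights. Both are finite, since $\mathbb P(H'<0)>0$. ∎

*Proof of Theorem 1.* Proposition 4 with $n=2$ gives $\zeta_c\ge\frac{\lambda}{2(1+\lambda)}$, and Proposition 3 gives $\zeta_c\le1$.

In the transient case $G_{\mathbb Z}(x)<\infty$, and
$$Z_I(I)\ge\prod_{x\in I}\Big(1+\frac1{\lambda G_{\mathbb Z}(x)}\Big).$$
This grows exponentially by the ergodic theorem, so $\zeta_c<1$ by Proposition 3. The case $\omega\equiv\frac12$ is [11].

Now consider the Sinai case. Each factor of $D_I(I)$ is at most $e^K$, because a step to the left is killed. Thus $Z_I(I)\ge(\lambda e^K)^{-|I|}$, and $\zeta_c<1$ for $\lambda<e^{-K}$. By monotonicity, it remains to prove that
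$$\zeta_c(\lambda)=1\qquad\text{for }\lambda>\Lambda.\tag{7}$$

For integers $0\le x<n$, define the *water level*
$$b_x=\min\{\overline V(0,x),\,\overline V(x,n-1)\}\ge V(x).$$
As a trap we take the deeply submerged sites,
$$A=\{x\in(0,n):V(x)\le b_x-\log^2n\}.$$
If $\delta n\le x\le(1-\delta)n$, then $b_x-V(x)$ is the minimum of two random walk maxima, each over at least $\delta n-1$ steps. By the central limit theorem, $|A|/n\to1$ in probability.

Call $z$ *dry* if $V(z)=b_z$. The points $0$ and $n-1$ are dry. Let $z<x<z'$, where $z$ and $z'$ are consecutive dry points. The maximum of $V$ on $[0,x]$ is attained at a dry point, so $\overline V(0,x)=\overline V(0,z)$. Also $\overline V(x,n-1)\le\overline V(z,n-1)$. Hence $b_x\le b_z=V(z)$, and by symmetry $b_x\le V(z')$. Therefore
$$V(x)<b_x\le\min\{V(z),V(z')\}.$$

Apply (5) in the interval $(z,z'+1)$, to a non-empty set $T\subseteq A\cap(z,z'+1)$. We have
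$$R(z,z'+1)\le n\,e^{\max\{V(z),V(z')\}},\qquad R(z,x_1)\ge e^{V(z)},\qquad R(x_k,z'+1)\ge e^{V(z')}.$$
So the square bracket in (5) is at most $ne^{-\log^2n}$. The intervals $(z,z'+1)$ are disjoint and cover $A$, and (3) gives
$$1\le Z_{(0,n)}(A)\le\exp\big(ne^{-\log^2n}\,\Sigma_n\big),\qquad\Sigma_n=\sum_{\emptyset\ne T\subseteq(0,n)}\lambda^{-|T|}\prod_{i=2}^{|T|}w(x_{i-1},x_i).$$
The factors in each product are independent. Thus
$$\mathbb E\Sigma_n\le n\sum_{k\ge1}\lambda^{-k}\Lambda^{k-1}=\frac n{\lambda-\Lambda}.$$
It follows that $Z_{(0,n)}(A)\to1$ in probability. Proposition 4 now gives (7). ∎

*Proof of Theorem 2.* We take $\sigma$ small enough that $|\sigma\xi|\le\log2$. The constants $c,C>0$ depend only on the law of $\xi$.

*Upper bound.* By (6) and (7), $\lambda_*\le\frac12\sum_{g\ge0}\mathbb EU_g$. Let $N=\lceil\sigma^{-2}\rceil$ and $R_g=R(0,g+1)$. Jensen's inequality gives
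$$R_g\ge(g+1)\exp\Big(\frac1{g+1}\sum_{z=0}^gV(z)\Big).$$
By Hoeffding's lemma, $\mathbb EU_g\le e^{C\sigma^2g}/(g+1)$ and $\mathbb ER_N^{-1/2}\le CN^{-1/2}$. In particular, $\sum_{g<N}\mathbb EU_g\le\log N+C$.

For the remaining terms, let $Q_g=R_ge^{-V(g)}\ge1$. Then $U_g=(R_gQ_g)^{-1/2}$, and, with a fresh copy of $\xi$,
$$Q_{g+1}=1+Q_ge^{-\sigma\xi},\qquad R_{g+1}=R_g(1+e^{\sigma\xi}/Q_g).$$
Let $\varphi(Q)=(Q+N)^{-1/2}$. Its second derivative with respect to $\log Q$ is $Q(Q-2N)/(4(Q+N)^{5/2})$. This is at least $-N^{-1/2}$ everywhere, and at least $cQ^{-1/2}$ for $Q\ge4N$. Also $N|\varphi'(Q)|\le\sqrt N/Q$. Since $1\le N\sigma^2\le2$, Taylor's formula gives
$$N\,\mathbb E\big[\varphi(1+Qe^{-\sigma\xi})-\varphi(Q)\big]\ge cQ^{-1/2}\mathbf 1_{Q\ge8N}-C\sqrt N/Q .$$
Put $\psi=a\sqrt N-bN\varphi$ with $a\ge2b>0$, so that $a\sqrt N/2\le\psi\le a\sqrt N$. For $Q\ge1$,
$$\psi(Q)-\mathbb E\big[(1+e^{\sigma\xi}/Q)^{-1/2}\,\psi(1+Qe^{-\sigma\xi})\big]\ge(ca-Cb)\frac{\sqrt N}Q+cb\,Q^{-1/2}\mathbf 1_{Q\ge8N}.$$
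Choosing first $b$ and then $a$ large makes the right-hand side at least $Q^{-1/2}$. Hence $\mathbb E[R_g^{-1/2}\psi(Q_g)]$ decreases by at least $\mathbb EU_g$ at each step, and
$$\sum_{g\ge N}\mathbb EU_g\le a\sqrt N\,\mathbb ER_N^{-1/2}\le C .$$
We conclude that $\lambda_*\le\log(1/\sigma)+C$.

*Lower bound.* Fix $\delta\in(0,\frac13)$. Let $\lambda=(1-3\delta)\log(1/\sigma)$ and $n=\lfloor\sigma^{-2+2\delta}\rfloor$. Define
$$P(x,y)=\sum_{k\ge1}\ \sum_{x=x_0<\dots<x_k=y}\lambda^{-k}\prod_{i=1}^kw(x_{i-1},x_i).$$
Take $t=qn$. In $Z_{(0,t)}((0,t))$, keep only the sets $T$ with minimum $n$ and maximum $t-n$ that contain all multiples of $n$ in between. Since $V(x)=o(x)$ almost surely, (5) gives
$$Z_{(0,t)}((0,t))\ge e^{o(t)}\prod_{j=1}^{q-2}P(jn,(j+1)n).$$
The factors are i.i.d. By Proposition 3, it suffices to show that $\mathbb E\log P(0,n)>0$ for small $\sigma$.

By Hoeffding's maximal inequality, $|V|\le\sigma^{\delta/2}$ on $[0,n]$ except with probability $2\exp(-c\sigma^{-\delta})$. On this event, $w(x,y)\ge(1-o(1))/(2(y-x))$ uniformly for $0\le x<y\le n$. Let $k=\lfloor n^\delta\rfloor$ and $g_0=\lfloor(n-1)/k\rfloor$. Keeping only the terms with $k$ gaps of length at most $g_0$, followed by one last gap, we get
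$$P(0,n)\ge\frac1{3\lambda n}\Big((1-o(1))\frac{\log g_0}{2\lambda}\Big)^k .$$
This tends to infinity, because $\log g_0/(2\lambda)\to(1-\delta)^2/(1-3\delta)>1$. On the exceptional event we still have $P(0,n)\ge w(0,n)/\lambda\ge e^{-n}$. Thus $\mathbb E\log P(0,n)>0$, and $\lambda_*\ge(1-3\delta)\log(1/\sigma)$. ∎

## 6 The critical density at small sleep rate

Let $h=\log(1/\lambda)$. On the scale $h$, the quantity $\log D_I(T)$ is the total depth of the valleys that meet $T$. A set is a good trap when each of its subsets has depth at least $h$ per point. We first make this precise.

**Packings.** Let $V$ be any continuous function on a real interval $J=[a,b]$. A *valley at level $r$* is a connected component of $\{V<r\}$ that contains neither $a$ nor $b$. For a finite multiset $T$ in $J$, let
$$\ell_J(T)=\int_{\mathbb R}\#\{\text{valleys at level }r\text{ that meet }T\}\,dr .$$
This function is monotone and subadditive in $T$.

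Write $T=\{x_1\le\dots\le x_k\}$, with $x_0=a$ and $x_{k+1}=b$. The components that meet $T$ and avoid $a$ correspond to the indices $1\le i\le k$ with $V(x_i)<r\le\overline V(x_{i-1},x_i)$. One of them contains $b$ exactly when $\overline V(x_k,b)<r\le\overline V(a,b)$. Therefore
$$\ell_J(T)=\sum_{i=1}^{k+1}\overline V(x_{i-1},x_i)-\sum_{i=1}^kV(x_i)-\overline V(a,b).\tag{8}$$

For the potential we have $\overline V(x,y)-K\le\log R(x,y)\le\overline V(x,y)+\log(y-x)$ and $0\le\log\pi(x)+V(x)\le K$. By (4), (8) and the concavity of the logarithm, every set $T\subseteq(0,t)$ with $k\ge1$ points satisfies
$$-K(k+1)-\log t\ \le\ \log D_{(0,t)}(T)-\ell_{[0,t]}(T)\ \le\ K(k+1)+\log t+k\log(t/k).\tag{9}$$

Call a multiset $A$ an *$h$-packing* if $\ell_J(T)\ge h|T|$ for every sub-multiset $T$ of $A$. Let $N_J(h)$ be the largest size of an $h$-packing. We write $\operatorname{osc}_J$ for the oscillation of $V$ on $J$.

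**Lemma 6.** *Split $J$ into consecutive intervals $J_1,\dots,J_q$.*

*(a) $N_J(h)\ge\sum_jN_{J_j}(h)$.*

*(b) For $0<\varepsilon<1$, every multiset $A$ has a sub-multiset $T$ with*
$$h|T|-\ell_J(T)\ge\varepsilon h\Big(|A|-\sum_jN_{J_j}((1-\varepsilon)h)\Big)-\sum_j\operatorname{osc}_{J_j}.$$

*(c) If $V$ is changed by at most $\delta<h/4$ uniformly, an $h$-packing becomes an $(h-4\delta)$-packing.*

*(d) $N_J(h)\le(\|V\|_{3\text{-var}}/h)^3$, where $\|V\|_{3\text{-var}}$ is the $3$-variation norm on $J$.*

*Proof.* Split a multiset $T$ into parts $T_j$ lying in $J_j$. A valley of $J_j$ is a valley of $J$, so $\ell_J(T)\ge\sum_j\ell_{J_j}(T_j)$. This gives (a).

Any other valley of $J$ at level $r$ starts in some $J_j$ and contains the right endpoint of $J_j$. For each $j$ there is at most one such valley, and only if $r$ lies in the range of $V$ on $J_j$. Hence
$$\ell_J(T)\le\sum_j\big(\ell_{J_j}(T_j)+\operatorname{osc}_{J_j}\big).$$
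Now split $A$ into parts $A_j$. From each $A_j$, repeatedly remove sub-multisets $T'$ with $\ell_{J_j}(T')<(1-\varepsilon)h|T'|$, until a $(1-\varepsilon)h$-packing remains. The removed part $T_j$ has size at least $|A_j|-N_{J_j}((1-\varepsilon)h)$. By subadditivity, $\ell_{J_j}(T_j)\le(1-\varepsilon)h|T_j|$. This gives (b).

Part (c) follows from (8). For (d), an $h$-packing of size $k$ satisfies $hk\le\sum_{i\le k}(\overline V(x_{i-1},x_i)-V(x_i))$. The terms are increments of $V$ over non-overlapping intervals, so Hölder's inequality gives $hk\le k^{2/3}\|V\|_{3\text{-var}}$. ∎

**Scaling.** By a *random path* we mean a continuous process $V$ on $[0,\infty)$, with $V(0)=0$, whose pieces $(V(i+t)-V(i))_{0\le t\le1}$ are i.i.d. We require the total variation of a piece to have moments of all orders, and $V(1)$ to have mean $0$ and variance $\sigma^2>0$. A Sinai potential is an example.

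**Lemma 7.** *There is a finite constant $c_*$ such that, for every random path and every $\alpha>0$, with $n=\lceil sh^2\rceil$,*
$$\lim_{s\to\infty}\ \limsup_{h\to\infty}\ \Big|\frac{h^2}n\,\mathbb EN_{[0,n]}(\alpha h)-\frac{c_*\sigma^2}{\alpha^2}\Big|=0 .$$
*For fixed $s$ and $\alpha$, the variables $N_{[0,n]}(\alpha h)$, $h\ge1$, are bounded in $L^2$. Moreover, $\mathbb E\operatorname{osc}_{[0,n]}\le C\sqrt n$.*

*Proof.* We use Lépingle's inequality [16]: for a martingale, the $L^6$ norm of the $3$-variation norm is at most a constant times the $L^6$ norm of the supremum. Apply it to $V$ at integer times. The motion within the pieces adds at most $C(\sum_{i<n}\mathrm{TV}_i^3)^{1/3}$ to the $3$-variation norm, where $\mathrm{TV}_i$ is the total variation of piece $i$. So $\|V\|_{3\text{-var}}$ on $[0,n]$ has $L^6$ norm at most $C\sqrt n$. With Lemma 6(d), this proves the last two claims.

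Let $\gamma(t)=\mathbb EN_{[0,t]}(1)$ for standard Brownian motion. It is finite for the same reason, and superadditive by Lemma 6(a). Hence $\gamma(t)/t$ converges to some $c_*$. Applying Lemma 6(b) to a packing, with unit intervals and $\varepsilon=\frac12$, shows that $c_*<\infty$.

Now use Donsker's theorem, Skorokhod's representation, Lemma 6(c) and uniform integrability. For every $\delta\in(0,\alpha)$, all limit points of $\mathbb EN_{[0,n]}(\alpha h)$ as $h\to\infty$ lie between
$$\gamma\big(\sigma^2s/(\alpha+\delta)^2\big)\quad\text{and}\quad\gamma\big(\sigma^2(s+1)/(\alpha-\delta)^2\big).$$
Divide by $s$, then let $s\to\infty$ and $\delta\to0$. ∎

Fix $\varepsilon\in(0,1)$ and put $\theta=c_*\sigma^2/(1-\varepsilon)^2+\varepsilon$. By Lemma 7 we can fix $s$ so that, for all large $h$,
$$\mathbb EN_{[0,n]}((1-\varepsilon)h)<\theta n/h^2,\qquad\mathbb E\operatorname{osc}_{[0,n]}<\varepsilon^2n/h .$$
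Split $[0,t]$, where $t=qn$, into intervals of length $n$. By Lemma 6(b) and the strong law, the following holds almost surely for all large $q$. Every multiset $A$ in $[0,t]$ has a sub-multiset $T$ with
$$h|T|-\ell_{[0,t]}(T)\ge\varepsilon h\big(|A|-(\theta+\varepsilon)t/h^2\big).\tag{10}$$

**Proposition 8.** *In the Sinai case, $h^2\zeta_c(e^{-h})\to c_*\sigma^2$ as $h\to\infty$.*

*Proof. Upper bound.* Let $A\subseteq(0,t)$ have $k\ge(\theta+2\varepsilon)t/h^2$ points. By (10), some non-empty $T\subseteq A$ satisfies $h|T|-\ell_{[0,t]}(T)\ge\varepsilon'hk$, where $\varepsilon'=\varepsilon^2/(\theta+2\varepsilon)$. By (9),
$$\frac1{Z_{(0,t)}(A)}\le\lambda^{|T|}D_{(0,t)}(T)\le t\,e^{K(k+1)}\Big(\frac{et}k\Big)^ke^{-\varepsilon'hk}.$$
There are at most $(et/k)^k$ sets of size $k$, and $et/k\le eh^2/(2\varepsilon)$. For large $h$, the sets of size $k$ thus contribute at most $te^Ke^{-\varepsilon'hk/2}$ to the sum in Proposition 3. The total tends to zero as $t\to\infty$, so $\zeta_c\le(\theta+2\varepsilon)/h^2$.

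*Lower bound.* Let $n=\lceil sh^2\rceil$ and $N=N_{[0,n]}((1+\varepsilon)h)$. Take a $(1+\varepsilon)h$-packing of size $k=\min\{N,\lfloor\sqrt h\rfloor\}$. Move its points, by at most $k$ each, to distinct sites of $(0,n)$, and call the resulting set $A$.

Since $V$ is $K$-Lipschitz, moving one point by at most $k$ lowers $\ell$ by at most $Kk$. By (9), for large $h$ every $T\subseteq A$ satisfies $\log D_{(0,n)}(T)\ge(1+\varepsilon/2)h|T|$. Therefore
$$Z_{(0,n)}(A)\le(1+e^{-\varepsilon h/2})^{\sqrt h}\le1+\varepsilon .$$
Proposition 4 gives $\zeta_c\ge\mathbb Ek/((1+\varepsilon)n)$. By the $L^2$ bound, $\mathbb EN-\mathbb Ek\to0$. Letting $h\to\infty$ and then $s\to\infty$, we obtain $\liminf h^2\zeta_c\ge c_*\sigma^2/(1+\varepsilon)^3$. Finally, let $\varepsilon\to0$ in both bounds. ∎

## 7 Computation of the constant

In this section we show that $c_*=e^{2\kappa}/4$, which completes the proof of Theorem 3. Since $c_*$ does not depend on the random path, we may choose a convenient one.

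**The zigzag path.** On each unit interval, let $V$ fall linearly and then rise linearly, by independent exponential amounts of mean $1$. Then $\sigma^2=2$. Let $\tau_q$ be the $q$-th integer time at which $V$ reaches a new maximum. We will prove that, for $h>\frac12$,
$$\frac{N_{[0,\tau_q]}(h)}{\tau_q}\longrightarrow j_0:=\frac{e^{2\kappa_h}}{2h^2}\quad\text{in probability},\qquad\kappa_h=\int_{1/2}^h\frac{d\mu}{\mu+\Psi(\mu)}.\tag{11}$$

This suffices. Lemma 6(a) and the strong law give $j_0\ge\mathbb EN_{[0,n]}(h)/n$ for all $n$. Applying (10) to a packing gives $j_0\le(\theta+\varepsilon)/h^2$ for large $h$. With Lemma 7 we get $h^2j_0\to2c_*$, and so $c_*=e^{2\kappa}/4$.

The path on $[0,\tau_q]$ contains $q$ i.i.d. excursions below its running maximum. The valleys of each excursion form a rooted tree with edge lengths, whose leaves are the local minima. In this tree, $\ell(T)$ is the length of the union of the paths from $T$ to the root.

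We use the following classical description [15, 17]. The root edge has an exponential length $\Theta$ of rate $2$. Independently of $\Theta$, its other end is a leaf with probability $\frac12$, and otherwise carries two independent copies of the tree.

Let $N$ be the largest size of an $h$-packing in one tree, and let $L$ be the number of its leaves. Then $(N_{[0,\tau_q]}(h),\tau_q)$ is a sum of $q$ independent copies of $(N,L)$.

**A parking procedure.** For a rooted tree, let
$$s_k=\min_{|A|=k}\ \max_{T\subseteq A}\big(h|T|-\ell(T)\big),$$
where $A$ ranges over multisets. We claim that $s_k=d_1+\dots+d_k$ for a non-decreasing sequence $d_i\in[0,h]$ that is eventually equal to $h$. We call this sequence the *state* of the tree, and $N$ is its number of zeros. The claim follows by induction from three rules.

- For a single point, all entries equal $h$.
- If two trees are joined at their roots, $\ell$ is additive, so their states are merged in increasing order.
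- If the root is prolonged by an edge of length $t$, then $s_k$ becomes $(s_k-t)^+$. Indeed, $\ell(T)$ grows by $t$ for each non-empty $T$ in the old tree, and nothing is gained by placing points on the new edge.

The third rule says that we *serve* the state for time $t$. This means decreasing its smallest positive entry at unit speed until it reaches zero, and then passing to the next one.

Let $\mathcal X(0)$ be the state of our random tree without its root edge, and let $\mathcal X(t)$ be the result of serving it for time $t$. The state of the whole tree is $\mathcal X(\Theta)$. Let $\Delta(t)$ be the smallest positive entry of $\mathcal X(t)$.

For $0\le y<h$, let $\mathcal T_y$ be the set of times at which the entry in service comes down to $y$ from above. Put
$$j(y)=2\,\mathbb E\sum_{t\in\mathcal T_y}e^{-2t},\qquad H(y)=\mathbb P(\Delta(\Theta)\le y).$$
For $y>0$ the times in $\mathcal T_y$ are at least $y$ apart, so $j(y)<\infty$. Changing variables in each service period gives $H(y)=\int_0^yj$. Also $H(h)=1$, and $H(y)>0$ for $y>0$.

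We will use the following identity, obtained by integrating by parts. If $g(t)$ is a bounded, right-continuous, piecewise smooth process independent of $\Theta$, then
$$\mathbb Eg(\Theta)-\mathbb Eg(0)=\tfrac12\,\mathbb Eg'(\Theta)+\mathbb E\sum_te^{-2t}\big(g(t)-g(t-)\big).\tag{12}$$
It leads to a quadratic equation with a double root, as in other parking problems on random trees [9].

**Lemma 9.** *For $0<y<h$ we have $y^2j(y)=\Psi(yH(y))$.*

*Proof.* Let $W(t)$ be the sum of the entries of $\mathcal X(t)$ that are at most $y$. It is additive under merging. It decreases at unit speed while positive, and it jumps from $0$ to $y$ at the times of $\mathcal T_y$. Moreover, $W>0$ exactly when $\Delta\le y$.

For $s>0$, let $g=e^{-sW}$ and $\phi(s)=1-\mathbb Eg(\Theta)$. Then $\mathbb Eg(0)=\frac12+\frac12(1-\phi)^2$ and $\mathbb Eg'(\Theta)=s(H(y)-\phi)$. So (12) reads
$$-\phi^2=s\big(H(y)-\phi\big)-j(y)(1-e^{-sy}),$$
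that is,
$$\big(\phi(s)-s/2\big)^2=s^2/4-sH(y)+j(y)(1-e^{-sy}).\tag{13}$$
The right-hand side is non-negative for every $s$. Substituting $z=sy$ gives $y^2j(y)\ge\Psi(yH(y))$, with equality if $\phi(s)=s/2$ for some $s>0$.

Suppose there is no such $s$. Since $\phi$ is continuous with values in $[0,1]$, we have $0\le\phi(s)<s/2$ for all $s>0$. Then (13) gives $j(y)(1-e^{-sy})\le sH(y)$. Letting $s\to0$ yields $y^2j(y)\le yH(y)\le\Psi(yH(y))$. ∎

*Proof of (11).* By Lemma 9, $j$ is continuous on $(0,h)$, and $\mu(y)=yH(y)$ solves
$$y\mu'=\mu+\Psi(\mu),\qquad\mu(h)=h .$$
For $y\le\frac12$ we have $\mu(y)\le\frac12$, where $\Psi(\mu)=\mu$. Separating variables gives
$$\log\frac hy=\kappa_h+\frac12\log\frac1{2\mu(y)}.$$
Thus $j(y)=\mu(y)/y^2=j_0$ for $0<y\le\frac12$.

The shifted set $\mathcal T_y+y$ consists of the times at which an entry that started above $y$ reaches zero. It increases to $\mathcal T_0$ as $y\downarrow0$. By monotone convergence, $j(0)=\lim_{y\downarrow0}e^{-2y}j(y)=j_0$.

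Let $N(t)$ be the number of zeros of $\mathcal X(t)$. For $a,b>0$, apply (12) to $g(t)=e^{-aN(t)-bL}$. With $\phi=1-\mathbb Ee^{-aN-bL}$ we have $\mathbb Eg(0)=\frac12e^{-b}+\frac12(1-\phi)^2$. Hence
$$\phi^2=(1-e^{-b})+(1-e^{-a})\cdot2\,\mathbb E\sum_{t\in\mathcal T_0}e^{-2t}g(t-).$$
Replace $(a,b)$ by $(a/q^2,b/q^2)$ and let $q\to\infty$. Then $q\phi\to\sqrt{aj_0+b}$, and so
$$\mathbb E\exp\Big(-\frac{aN_{[0,\tau_q]}(h)+b\tau_q}{q^2}\Big)=(1-\phi)^q\longrightarrow e^{-\sqrt{aj_0+b}} .$$
The pair $q^{-2}(N_{[0,\tau_q]}(h),\tau_q)$ therefore converges in law to $(j_0S,S)$, where $S>0$ is stable of index $\frac12$. The ratio of its coordinates converges to $j_0$. ∎

## 8 Concluding remarks

The saturation comes from two features of the Sinai potential. The weights $w$ are summable on average, so the pinning model has a delocalized phase. Almost all sites of a long interval lie deep inside valleys, so in that phase they form a trap that closes with high probability. Simple random walk lacks the first feature, since its weights are $1/(2g)$. Transient walks lack the second.

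*Generalizations.* The proof of Lemma 2 applies to any finite Markov chain that is almost surely killed. The Poisson law plays no special role either. Propositions 3 and 4 use only that the variables $\eta(x)$ are i.i.d. with mean $\zeta$, and that $\mathbb P(\eta(0)=0)>0$ when $\zeta<1$, which is automatic. Thus all three theorems hold for any stochastically increasing family of i.i.d. initial laws parametrized by the mean.

*Open problems.* We have shown that $\zeta_c<1$ whenever $Z_I(I)$ grows exponentially. We expect the converse as well, which would identify $\lambda_*$ with the critical point of the disordered pinning model (5), but we have not proved it. We have also not determined whether $\zeta_c(\lambda_*)=1$, or the rate at which $\zeta_c$ approaches $1$.

Our fixation argument is one-dimensional. It would be interesting to know whether saturation occurs in higher dimensions, for walks in a random potential with unbounded fluctuations.
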